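# A Galois Theory of Quotient Types in Univalent Type Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

To specify sorting, Alexandru et al. index lists by finite multisets, which they obtain as a quotient inductive type. This raises the question of which quotient types have to be primitive, and which can be built from others.

We study this question in Martin-Löf type theory with univalent universes. We prove that every definable free algebra is a polynomial functor, which rules out finite multisets, free groups and propositional truncation. We then determine exactly which types of tuples with symmetry can be defined from which others. The criterion concerns the composition factors of the symmetry groups. For example, unordered quadruples are definable from unordered triples, but unordered quintuples are not definable from quadruples. Finally, we show that adding propositional truncation does not make any universe provably closed under unordered pairs. Hence set replacement is independent of univalence and truncation.

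## 1 Introduction

Many datatypes come with equations. Finite multisets are lists up to permutation, finite sets also disregard repetition, and free groups cancel inverses. Cubical Agda provides such datatypes as quotient inductive types, and Alexandru et al. [2024] work in that language for this reason.

***Primitive and definable quotients.*** Some quotients need no special support. If a set has a decidable total order, its multisets can be represented by sorted lists. For arbitrary sets one might hope to use function types or universes instead. The hope is reasonable in the presence of univalence, which makes equality of functions pointwise and identifies equivalent types. Indeed, Voevodsky constructed all set quotients from univalence and propositional truncation, at the cost of raising the universe level; see [de Jong and Escardó 2023]. A proof of undefinability has to exclude all such encodings, including those that pass through types of higher homotopy level.

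***Relative definability.*** One can also ask how much a single quotient provides. For a permutation group $G\le S_n$, the *$G$-tuples* over a set $A$ are the elements of $A^n/G$. Examples are unordered tuples, necklaces and bracelets. We show that definability between these types is governed by the same invariant as solvability of polynomial equations: the composition factors of a finite group.

**Contributions.** Our results are the following.

- Definability preserves commutation with connected limits of any given shape (Theorem 4.4). Consequently, only polynomial free algebras are definable from univalence alone (Theorem 4.5).
- $G$-tuples are definable from $H$-tuples if and only if every composition factor of $G$ is a subquotient of $H$ (Theorem 5.4).
- Finite multisets define all these tuple types, but are not definable from all of them together. In turn, they define neither finite sets, nor free groups, nor truncation (Section 5.3).
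- With propositional truncation, no universe is provably closed under unordered pairs. With finite multisets as well, no universe is provably closed under set quotients (Section 6).

The proofs have not been formalised. Our metatheory is ZFC with arbitrarily large inaccessible cardinals.

## 2 Overview

We first describe the two main ideas in small cases.

### 2.1 Why unordered pairs are not definable

Fix a group $\Gamma$. Consider a Kripke model with an early stage $r$ and a late stage $t$, where $\Gamma$ acts on the late stage. A set $X$ in this model consists of a set $X(r)$, a $\Gamma$-set $X(t)$, and a map into the fixed points,
$$X(r)\longrightarrow X(t)^\Gamma .$$
Call $X$ *modal* if this map is bijective. The notion extends to higher types, and the ordinary type formers preserve it. Moreover, the universe of modal types is univalent and is itself modal.

Now let $\Gamma$ have order two, let $A(r)$ be empty, and let $\Gamma$ swap the elements of $A(t)=\{a,b\}$. Then $A$ is modal. The unordered pair $\{a,b\}$ is fixed by $\Gamma$ but does not come from stage $r$. So the type of unordered pairs is not modal.

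A proposed definition of unordered pairs lands in some universe. We interpret that universe, and those below it, by modal types. We let the higher universes contain all types. Elimination into a higher universe then forces the proposed type to be the actual type of unordered pairs, which is a contradiction.

### 2.2 Why quadruples are definable from triples

A quotient by a group can be taken in two steps: first by a normal subgroup, then by the factor group. The composition factors of $S_4$ are cyclic of orders two and three. An orbit of such a cyclic group can be represented by the unordered pair or triple of translates of one of its elements. So unordered triples suffice to build unordered quadruples.

For $S_5$ this procedure meets the simple group $A_5$. If we take $\Gamma=A_5$ above, unordered quadruples preserve modal sets and unordered quintuples do not.

### Plan of the Paper

- Section 3 fixes the type theory and the notion of definability.
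- Section 4 constructs the models and proves the preservation theorem.
- Section 5 classifies tuples with symmetry and compares them with finite multisets.
- Section 6 adds propositional truncation.
- Sections 7 to 9 cover related work, the scope of the results, and open questions.

## 3 Quotient Types in Univalent Type Theory

Let $\mathsf T$ be intensional Martin-Löf type theory with $0$, $1$, $\mathbb N$, sums, $\Sigma$-types, $\Pi$-types, identity types, W-types, and univalent universes $\mathcal U_0:\mathcal U_1:\cdots$. We require the computation rule for W-types only up to an identification. Universes are given by codes and are not cumulative, and we leave decoding and lifting implicit. There are no higher inductive types and no resizing axioms. The words *set* and *proposition* have their usual meaning [Univalent Foundations Program 2013], and a *predicate* takes values in propositions.

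We consider three kinds of *construction*, each specified by a universal property.

1. $\mathsf{Free}_{\mathbb T}$, for an algebraic theory $\mathbb T$ with finitely many finitary operations and finitely many equations. It sends a set $A$ to a $\mathbb T$-algebra $Y$ with a map $A\to Y$ that is universal among maps into $\mathbb T$-algebras. Carriers of algebras are sets.
2. $\mathsf{Orb}_G$, for a finite group $G$. It sends a $G$-set $X$ to a set $Y$ with an invariant map $X\to Y$ that is universal among invariant maps into sets.
3. $\mathsf{Tup}_G$, for $G\le S_n$. It sends a set $A$ to the set of orbits of $A^n$, where $(gv)_i=v_{g^{-1}i}$.

Finite groups are given by explicit multiplication tables, so the facts we use about them are verified in $\mathsf T$ by computation.

We write $\mathsf{FMSet}$ for the free commutative monoid, which is the type of finite multisets [Choudhury and Fiore 2023]. Finite sets form the free semilattice with a unit. The truncation of a set is its free algebra for the equation $x=y$. Each construction $K$ has an evident functor $F_K$ on ordinary sets, or on ordinary $G$-sets.

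**Definition 3.1.** An extension of $\mathsf T$ *defines* $K$ if for each $i$ there are a level $j$ and a closed term that sends inputs in $\mathcal U_i$ to outputs in $\mathcal U_j$, such that for each $k$ the universal property for targets in $\mathcal U_k$ is provable. The definition *preserves levels* if always $j=i$.

Thus a defined type may be large, but it must eliminate into every universe, as a quotient inductive type does. For a set $\mathcal K$ of constructions, $\mathsf T[\mathcal K]$ extends $\mathsf T$ with constants that provide a level-preserving definition of each member of $\mathcal K$.

## 4 Definable Types Preserve Limits

This section develops the method behind all our negative results. The proofs of Lemmas 4.1 to 4.3 are in Appendix A.

### 4.1 Kripke models

Let $C$ be a small category, whose objects we call *stages*. Let $\mathcal E_C$ be the $\infty$-topos of functors from $C$ to spaces.

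We use the following results of Shulman [2019]. Every Grothendieck $\infty$-topos is presented by a model of Martin-Löf type theory with a tower of univalent universes, one for each sufficiently large inaccessible cardinal. Each universe classifies the families of the corresponding size, contains $0$, $1$ and $\mathbb N$, and is closed under sums, $\Sigma$, $\Pi$ and identity types. The model has W-types, and every proposition is equivalent to one in the first universe.

We discard the first universe and renumber, so that every universe contains a type of all propositions. The usual impredicative constructions then give truncations and set quotients that preserve levels. W-types are also small, since they embed into the corresponding M-types (Appendix A.2). Hence $\mathcal E_C$ models $\mathsf T$ together with all constructions of Section 3.

We use three standard features of $\mathcal E_C$.

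- A closed set is a functor $C\to\mathsf{Set}$. A closed proposition is a set of stages that is closed under moving forward along arrows.
- A universally quantified proposition holds if each of its instances holds at each stage. A type at stage $c$ is a functor on the coslice $c/C$.
- Truncations, quotients and our constructions are computed pointwise. In particular, $K$ sends $A$ to $F_K\circ A$, because the latter has the required universal property.

### 4.2 Restricting the universes

Let $\psi$ be a proposition. A type $X$ is *$\psi$-modal* if the constant-function map $X\to(\psi\to X)$ is an equivalence. It is *$\psi$-separated* if all its identity types are $\psi$-modal. We call $\psi$ *tame* if $\mathbb N$ is $\psi$-modal and $\mathsf W_{a:A}B(a)$ is $\psi$-modal whenever $A$ is.

A class of types is *closed* if it contains $0$, $1$ and $\mathbb N$, and is closed under equivalence, sums, $\Sigma$, $\Pi$, identity types and W-types.

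**Lemma 4.1.** *Let $\psi$ be tame. The $\psi$-modal types form a closed class, and the type of $\psi$-modal types in any universe is $\psi$-modal. The $\psi$-separated types form a closed class that contains all $\psi$-modal types and all propositions.*

**Lemma 4.2.** *Let $\psi$ be a closed proposition of $\mathcal E_C$. Suppose that the stages outside $\psi$ span a finite poset. Suppose also that, for each such stage $c$, the category of arrows from $c$ to stages in $\psi$ is connected. Then $\psi$ is tame.*

Connected categories are nonempty by convention.

**Lemma 4.3.** *Let $P_0,P_1,\dots$ be predicates on types, with $P_m(X):\mathcal U_m$ for $X:\mathcal U_m$. Put $\mathcal V_m=\sum_{X:\mathcal U_m}P_m(X)$. Suppose that, in $\mathcal E_C$, each $P_m$ defines a closed class, $P_m$ implies $P_{m+1}$, and $P_{m+1}(\mathcal V_m)$ holds.*

*Then $\mathsf T$ has a model in which $\mathcal U_m$ is interpreted by $\mathcal V_m$ and the other type formers keep their meaning. The model extends to every construction that preserves each $P_m$, and to truncation if truncation preserves each $P_m$.*

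### 4.3 The preservation theorem

**Theorem 4.4.** *Let $D$ be a connected small category. Suppose that the functors of all constructions in $\mathcal K$ preserve limits of shape $D$. If $\mathsf T[\mathcal K]$ defines $K$, then $F_K$ preserves limits of shape $D$.*

*Proof.* Let $A$ be a diagram of shape $D$ of inputs for $F_K$. Form $C$ by adjoining a new initial object $r$ to $D$, and extend $A$ to $C$ by $A(r)=\lim_D A$. Choose the universes of $\mathcal E_C$ so that $A$ lies in $\mathcal U_0$.

Let $\varphi$ be the proposition that holds exactly at the stages in $D$. It is tame by Lemma 4.2. At a stage in $D$, every type is $\varphi$-modal. A type at stage $r$ is a closed type $X$, and $(\varphi\to X)(r)=\lim_D X$. Therefore
$$\text{a closed set } X \text{ is } \varphi\text{-modal}\iff X(r)\to\lim\nolimits_D X\text{ is bijective.}\tag{1}$$

Suppose that the definition of $K$ sends inputs in $\mathcal U_0$ to outputs in $\mathcal U_j$. For $m\le j$, let $P_m$ be "$\varphi$-modal". For $m>j$, let $P_m$ hold of all types. By Lemma 4.1, these predicates satisfy the hypotheses of Lemma 4.3.

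Each construction in $\mathcal K$ preserves modal inputs. At stages in $D$ there is nothing to check, and at stage $r$ this is our hypothesis, by (1). We thus obtain a model of $\mathsf T[\mathcal K]$.

The input $A$ is modal, so we can apply the definition of $K$ to it in this model. The result $Y$ lies in $\mathcal V_j$ and is therefore modal. It has the universal property for all targets in $\mathcal V_{j+1}\simeq\mathcal U_{j+1}$. These targets include $Y$ and $F_K\circ A$, so $Y\cong F_K\circ A$. By (1), the canonical map
$$F_K(\lim\nolimits_D A)\longrightarrow\lim\nolimits_D (F_K\circ A)$$
is bijective. □

*Remark.* The proof uses only the defining term for $i=0$ and its universal property for $k=j+1$. So the hypothesis is needed only for the finitely many members of $\mathcal K$ that occur in these two terms.

**Theorem 4.5.** *If $\mathsf T$ defines $\mathsf{Free}_{\mathbb T}$, then the free algebra functor $F$ is polynomial. That is, there are a set $S$, natural numbers $n_s$, and a natural isomorphism*
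$$F(X)\cong\coprod_{s\in S}X^{n_s}.$$

*Proof.* By Theorem 4.4 with $\mathcal K$ empty, $F$ preserves all connected limits. The conclusion is then a case of a theorem of Carboni and Johnstone [1995]. We include the short argument.

Let $S=F(1)$, and let $F_s(X)$ be the fibre of $F(X)\to F(1)$ over $s$. The functor $F_s$ preserves wide pullbacks and the terminal object, hence all small limits.

List all elements $u_l\in F_s([n_l])$, where $[n]=\{1,\dots,n\}$ and $n_l$ ranges over $\mathbb N$. Together they give an element of $F_s(\prod_l[n_l])$. This element is represented by a term in finitely many variables. So there are $n$ and $u\in F_s([n])$ such that every $u_l$ has the form $F(f)(u)$. The same then holds for every element of every $F_s(X)$. Choose such a pair $(n,u)$ with $n$ least.

If $F(f)(u)=F(g)(u)$, then $u$ comes from the equaliser of $f$ and $g$. By minimality this equaliser is all of $[n]$, so $f=g$. Hence $f\mapsto F(f)(u)$ is a natural bijection $X^n\cong F_s(X)$. □

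## 5 Tuples with Symmetry

We now classify the constructions $\mathsf{Tup}_G$. Section 5.1 takes place in an arbitrary extension of $\mathsf T$ and uses no truncation. Each definition given there preserves levels if the definitions it starts from do.

### 5.1 Building quotients from quotients

A map $q:X\to Y$ of sets is a *quotient* by a relation $\sim$ if it is universal among maps into sets that identify related elements.

**Lemma 5.1.** *Let $q:X\to Y$ be a quotient by $\sim$.*

1. *A predicate on $Y$ that holds of every $q(x)$ holds everywhere.*
2. *A predicate $P$ on $X$ that is invariant under $\sim$ descends to a predicate $\bar P$ on $Y$. Moreover, $\sum_y\bar P(y)$ is the quotient of $\sum_xP(x)$.*

*Proof.* For (1), call the predicate $R$. The map $q$ lifts to the set $\sum_yR(y)$, and the lift descends to $Y$. By uniqueness, the descended map is a section of the projection.

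For (2), univalence implies that the propositions in a universe form a set, in which logically equivalent propositions are equal. So $P$ descends. Let $f:\sum_xP(x)\to Z$ be an invariant map into a set. The map
$$x\longmapsto (q(x),\,f(x,-))\;:\;\sum\nolimits_y(\bar P(y)\to Z)$$
is invariant, so it descends to $Y$. Its first component is the identity by uniqueness, and its second component gives the required map $\sum_y\bar P(y)\to Z$. This map is unique by (1). □

We refer to (1) as *quotient induction*.

**Lemma 5.2.** *The finite groups $G$ for which $\mathsf{Orb}_G$ is definable are closed under factor groups, subgroups and extensions.*

*Proof.* An action of $G/N$ is an action of $G$ with the same invariant maps. This treats factor groups.

Let $L\le G$ have left coset representatives $t_1=1,t_2,\dots,t_d$, and let $X$ be an $L$-set. Let $G$ act on $[d]\times X$ by $g(i,x)=(j,lx)$, where $gt_i=t_jl$ with $l\in L$. Restriction to $\{1\}\times X$ identifies $G$-invariant maps out of $[d]\times X$ with $L$-invariant maps out of $X$. So $([d]\times X)/G$ is a quotient of $X$ by $L$.

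Finally, let $N$ be normal in $G$, let $X$ be a $G$-set, and let $q:X\to X/N$ be the quotient. By normality, each map $x\mapsto q(gx)$ is $N$-invariant. These maps descend to an action of $G/N$ on $X/N$. The two universal properties together show that $(X/N)/(G/N)$ is a quotient of $X$ by $G$. □

The next lemma is the main step. It shows that the quotients $A^n/G$ already give the quotient of every $G$-set.

**Lemma 5.3.** *For $G\le S_n$, the construction $\mathsf{Tup}_G$ is definable if and only if $\mathsf{Orb}_G$ is.*

*Proof.* Tuples are a special case of orbits. We prove the converse by induction on $|G|$. The trivial group needs no argument. Otherwise, choose a position $o\in[n]$ that is moved by $G$. Let $O$ be its orbit and $L<G$ its stabiliser. For each $i\in O$, choose $g_i\in G$ with $g_io=i$.

*Step 1: $L$-orbits are definable.* In $(A\times 2)^n$, consider the tuples in which exactly one position is marked by the second component, and that position lies in $O$. They form an invariant subset isomorphic to $O\times A^n$, which has a quotient by Lemma 5.1.

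Restriction to $\{o\}\times A^n$ identifies its $G$-invariant maps with the $L$-invariant maps out of $A^n$. The inverse sends $f$ to $(i,v)\mapsto f(g_i^{-1}v)$. Hence $\mathsf{Tup}_L$ is definable, and so is $\mathsf{Orb}_L$ by the induction hypothesis.

*Step 2: orbits as tuples.* Let $X$ be a $G$-set, and let $p:X\to B$ be its quotient by $L$. The $G$-set $B^O$ is the invariant subset of $(B+1)^n$ consisting of the tuples whose entries lie in $B$ exactly at the positions in $O$. It therefore has a quotient $V$, with quotient map $v\mapsto[v]$. Define
$$e:X\to B^O,\qquad e(x)_i=p(g_i^{-1}x).$$
Both $g^{-1}g_i$ and $g_{g^{-1}i}$ send $o$ to $g^{-1}i$, so they lie in the same left coset of $L$. It follows that
$$e(gx)_i=p(g_i^{-1}gx)=p(g_{g^{-1}i}^{-1}\,x)=(g\,e(x))_i .$$
Thus $x\mapsto[e(x)]$ is $G$-invariant. In particular, it descends to a map $\Phi:B\to V$.

Consider the invariant predicate
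$$P(v)\;:=\;\prod_{i\in O}\bigl(\Phi(v_i)=[v]\bigr)$$
on $B^O$, and put $Y=\sum_{y:V}\bar P(y)$. We have $P(e(x))$, because $\Phi(e(x)_i)=[e(g_i^{-1}x)]=[e(x)]$. So $q(x)=[e(x)]$ defines an invariant map $q:X\to Y$.

*Step 3: the universal property.* To prove a predicate of $y:Y$, quotient induction lets us assume that $y=[v]$ with $P(v)$, and that $v_o=p(x)$. Then $y=\Phi(v_o)=q(x)$. Hence a map from $Y$ to a set is determined by its composite with $q$.

Now let $f:X\to Z$ be a $G$-invariant map into a set, and let $\bar f:B\to Z$ be the induced map. The predicate
$$R(v)\;:=\;\prod_{i,j\in O}\bigl(\bar f(v_i)=\bar f(v_j)\bigr)$$
is invariant and holds of every $e(x)$. By quotient induction, $\bar R$ holds of every $\Phi(b)$. If $P(v)$ holds, then $[v]=\Phi(v_o)$, so $R(v)$ holds as well.

Therefore $v\mapsto\bar f(v_o)$ is invariant on $\sum_vP(v)$. By Lemma 5.1 it descends to $Y$, and it sends $q(x)$ to $f(g_o^{-1}x)=f(x)$. □

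### 5.2 The classification

A *subquotient* of a group is a factor group of one of its subgroups.

**Theorem 5.4.** *Let $G$ be a finite permutation group, and let $\mathcal H$ be a set of finite permutation groups. The following are equivalent.*

1. *$\mathsf T[\mathsf{Tup}_H:H\in\mathcal H]$ defines $\mathsf{Tup}_G$.*
2. *It has a level-preserving definition of $\mathsf{Tup}_G$.*
3. *Every composition factor of $G$ is isomorphic to a subquotient of some $H\in\mathcal H$.*

*Proof.* Assume (3). Lemma 5.3 gives $\mathsf{Orb}_H$ for each $H\in\mathcal H$. Lemma 5.2 then gives orbits for each composition factor of $G$, and hence for $G$. This proves (2), which implies (1).

Assume (1), and suppose that a composition factor $\Gamma$ of $G$ is not a subquotient of any $H\in\mathcal H$. By Lemmas 5.3 and 5.2, $\mathsf{Orb}_\Gamma$ is definable. Regard $\Gamma$ as a category with one object. A diagram of this shape is a $\Gamma$-set, and its limit is the set of fixed points.

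We claim that the functor of each $\mathsf{Tup}_H$ preserves these limits. Let $X$ be an ordinary set with commuting actions of $\Gamma$ and $H$, such as $A^n$ for a $\Gamma$-set $A$. The map
$$X^\Gamma/H\longrightarrow (X/H)^\Gamma$$
is clearly injective. For surjectivity, consider a $\Gamma$-stable orbit $Hx\cong H/L$. Its group of $H$-automorphisms is isomorphic to $N_H(L)/L$, which is a subquotient of $H$. Since $\Gamma$ is simple, its homomorphism to this group is either injective or trivial. By assumption it is not injective. So $x$ is fixed, which proves the claim.

By Theorem 4.4, the functor of $\mathsf{Orb}_\Gamma$ preserves these limits too. Now take $X=\Gamma$, with the commuting actions by left and right translation. Then $X^\Gamma/\Gamma$ is empty, while $(X/\Gamma)^\Gamma$ has one element. This is a contradiction. □

The strength of a collection of tuple types is thus described exactly by a set of finite simple groups, namely those that occur as subquotients of its symmetry groups.

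**Corollary 5.5.** *For $m,n\ge1$, unordered $n$-tuples are definable from unordered $m$-tuples if and only if $n\le m$ or $(m,n)=(3,4)$.*

*Proof.* If $n\le m$, then $S_n$ embeds in $S_m$. Suppose that $n>m$. The group $S_2$ has the composition factor $C_2$, which requires $m\ge2$. The groups $S_3$ and $S_4$ have exactly the factors $C_2$ and $C_3$, which are both subquotients of $S_m$ precisely when $m\ge3$. For $n\ge5$, the factor $A_n$ has order $n!/2>m!$. □

### 5.3 Finite multisets

**Theorem 5.6.** *$\mathsf T[\mathsf{FMSet}]$ defines every $\mathsf{Tup}_G$. The extension of $\mathsf T$ by all $\mathsf{Tup}_G$ does not define $\mathsf{FMSet}$.*

*Proof.* Let $M$ be the free commutative monoid on $A$. We first show that the canonical map $\pi:\mathsf{List}\,A\to M$ is a quotient by permutation.

Fix a universe, and call a predicate on $M$ with values in it *good* if it holds of every $\pi(l)$. Let $I\subseteq M$ consist of the elements that satisfy all good predicates. It contains the unit and the generators. Let $m,m'\in I$, and let $P$ be good. For each list $l$, the predicate $P(\pi(l)\cdot-)$ is good, so it holds of $m'$. Thus $P(-\cdot m')$ is good, so it holds of $m$. Hence $I$ is a submonoid, and $I=M$ by freeness. In particular, maps from $M$ to sets are determined on lists.

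Next let $Z$ be a set, and let $E$ be the set of permutation-invariant maps $\mathsf{List}\,A\to Z$. The endomaps $\delta_a(f)=f(a::-)$ of $E$ commute. They therefore lie in a commutative submonoid of $\mathrm{End}(E)$, namely their double centraliser. Freeness extends $a\mapsto\delta_a$ to a homomorphism $h$. For $f:E$, the map $m\mapsto h(m)(f)([\,])$ factors $f$ through $\pi$.

So $\pi$ is a quotient. Restricting it to lists of length $n$ by Lemma 5.1 gives $\mathsf{Tup}_{S_n}$. Lemmas 5.2 and 5.3 then give every $\mathsf{Tup}_G$.

For the second claim, suppose that a definition exists. By the remark after Theorem 4.4, we need consider only finitely many primitives $\mathsf{Tup}_G$. Choose a prime $p$ larger than the orders of these groups. As in Theorem 5.4, their functors preserve $C_p$-fixed points. The multiset functor does not: the regular $C_p$-set has no fixed elements, but the multiset of all its elements is fixed. □

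**Theorem 5.7.** *$\mathsf T[\mathsf{FMSet}]$ defines none of the following: finite sets, free groups, free abelian groups, and propositional truncations of sets.*

*Proof.* We apply Theorem 4.4 to limits of sequences $A_0\leftarrow A_1\leftarrow\cdots$.

The multiset functor preserves these limits. The members of a compatible sequence of multisets have a common size. Each has a finite, nonempty set of enumerations, so Kőnig's lemma gives a compatible sequence of enumerations. This proves surjectivity. For injectivity, suppose that two tuples over $\lim A_n$ give the same multiset over each $A_n$. The permutations that match them over $A_n$ form a decreasing sequence of nonempty finite sets. So a single permutation matches them for all $n$.

The four other functors do not preserve these limits. Take $A_n=\{x_0,\dots,x_n\}$, where $A_n\to A_{n-1}$ sends $x_n$ to $x_0$ and fixes the other elements. The finite sets $A_n$ form a compatible sequence. So do the words $\prod_{k=1}^n(x_kx_0^{-1})$, in the free groups and in the free abelian groups. These sequences involve unboundedly many generators. They cannot come from a single term over $\lim A_n$.

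For truncation, take $A_n=\{k\in\mathbb N:k\ge n\}$ with the inclusions. Each $A_n$ is inhabited, but the limit is empty. □

## 6 Adding Propositional Truncation

Let $\mathsf T^{\mathrm{tr}}$ extend $\mathsf T$ by level-preserving propositional truncations of all types, with elimination into propositions of every universe. In this theory, Voevodsky's construction gives the quotient of a set in $\mathcal U_n$ by a $\mathcal U_n$-valued equivalence relation as a set in $\mathcal U_{n+1}$. We show that the increase in level is unavoidable for every $n$.

We say that a theory *defines $K$ within $\mathcal U_n$* if it satisfies Definition 3.1 for the single case $i=j=n$.

**Theorem 6.1.** *Let $K$ be $\mathsf{Free}_{\mathbb T}$ or $\mathsf{Tup}_G$. If $\mathsf T^{\mathrm{tr}}$ defines $K$ within some $\mathcal U_n$, then*
$$F_K(B\times B')\longrightarrow F_K(B)\times F_K(B')$$
*is injective for all sets $B$ and $B'$. In particular, $\mathsf T^{\mathrm{tr}}$ defines none of the following within any universe: $G$-tuples for $G\ne1$, finite multisets, finite sets, and free groups.*

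*Proof.* Let $C$ be the poset with $r<a<t$ and $r<b<t$. Consider the propositions $\tau=\{t\}$ and $\varphi=\{a,b,t\}$. Both are tame by Lemma 4.2. Define
$$P_m=\begin{cases}\tau\text{-modal}&\text{if } m<n,\\ \varphi\text{-separated}&\text{if } m=n,\\ \text{true}&\text{if } m>n.\end{cases}$$
Since $\tau$ implies $\varphi$, every type of the form $\tau\to X$ is $\varphi$-modal. Hence $\tau$-modal types are $\varphi$-modal, and so $\varphi$-separated. By Lemma 4.1, the hypotheses of Lemma 4.3 hold.

At any stage, a type is $\tau$-modal exactly when all its transition maps are equivalences. Truncation is computed pointwise, so it preserves this property. It also preserves $P_n$, because all propositions are separated. We obtain a model of $\mathsf T^{\mathrm{tr}}$.

A closed set $X$ is $\varphi$-separated exactly when $X(r)\to X(a)\times X(b)$ is injective. So the following set, with the projections as transition maps, lies in $\mathcal V_n$:
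$$A(r)=B\times B',\qquad A(a)=B,\qquad A(b)=B',\qquad A(t)=1.$$
The definition of $K$ sends $A$ to a separated set. By its universal property for $\mathcal V_{n+1}\simeq\mathcal U_{n+1}$, that set is isomorphic to $F_K\circ A$. This is the stated injectivity.

For $1\ne g\in G\le S_d$, consider the tuples $((i,i))_i$ and $((i,gi))_i$ over $[d]\times[d]$. They lie in different orbits, because only the first has all its entries on the diagonal. After either projection they lie in the same orbit. For $d=2$, the same example treats finite multisets and finite sets. In the free group on $2\times2$, the word $x_{00}x_{01}^{-1}x_{11}x_{10}^{-1}$ is nontrivial, and both its projections are trivial. □

Adding finite multisets does not restore general quotients.

**Theorem 6.2.** *For no $n$ does $\mathsf T^{\mathrm{tr}}[\mathsf{FMSet}]$ prove that every $\mathcal U_n$-valued equivalence relation on the two-element set has a quotient in $\mathcal U_n$ that eliminates into $\mathcal U_{n+1}$.*

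*Proof.* Let $C$ be the poset $r<t$, put $\tau=\varphi=\{t\}$, and define $P_m$ as in Theorem 6.1. As before, we obtain a model of $\mathsf T^{\mathrm{tr}}$. A closed set $X$ is modal when $X(r)\to X(t)$ is bijective, and separated when this map is injective. The multiset functor preserves bijections and injections, so the model extends to $\mathsf{FMSet}$.

The equivalence relation $\|(x=y)+\varphi\|$ on the two-element set takes values in $\mathcal V_n$. Its quotient has two elements at stage $r$ and one at stage $t$, so it is not separated. A quotient in $\mathcal V_n$ that eliminates into $\mathcal V_{n+1}$ would be separated and isomorphic to it. □

*Set replacement* states that the image of a map from a small type to a locally small set is small. It is equivalent to the existence of small set quotients [de Jong and Escardó 2023, Theorem 3.29].

**Corollary 6.3.** *Set replacement is independent of $\mathsf T^{\mathrm{tr}}$, and also of $\mathsf T^{\mathrm{tr}}[\mathsf{FMSet}]$.*

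*Proof.* It holds in $\mathcal E_C$, and it is unprovable by Theorem 6.2. □

## 7 Related Work

Altenkirch et al. [2011] study quotients that are given by a normalisation function. Assuming a continuity principle, they show that the real numbers and the partiality monad are not of this kind. Our notion of definability does not ask for normal forms, and our results cover theories with univalence.

Kupke et al. [2023] represent finite multisets over ordered sets without quotients, and relate representations over all sets to the ordering principle. Choudhury and Wong [2025] characterise sorting functions as certain sections of the map from lists to multisets. Datatypes with permutation symmetries were studied by Abbott et al. [2004]. Buchholtz [2021] constructs unordered pairs of arbitrary types and describes the difficulties with triples. We know of no earlier classification of these types by relative definability.

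Rijke [2017] derives replacement from pushouts, and de Jong and Escardó [2023] compare set replacement, quotients and truncations in a predicative setting. Section 6 shows that set replacement is a genuine additional assumption there.

Our tools have several sources. Open modalities and their universes are treated by Rijke et al. [2020], and separated types by Christensen et al. [2020]. Modal types serve as a model of type theory in [Coquand et al. 2021], and Lemma 4.3 is a syntactic model in the style of [Boulier et al. 2017]. The commutation of fixed points with orbits in Theorem 5.4 is an instance of a criterion of Bjerrum et al. [2015]. The use of finite group actions to separate logical principles goes back to the work of Mostowski [1945] on choice for finite sets.

## 8 Discussion

***Order and equality.*** Sorted lists define multisets over a set with a decidable total order. Decidable equality alone does not suffice. The set $A$ of Section 2.1 has injective transition maps, so it has decidable equality in the model. The proof of Theorem 4.4 therefore also excludes definitions of unordered pairs or multisets that are restricted to such sets.

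***Resizing.*** For $n=0$, the models of Section 6 contain every proposition in their first universe. So that universe is not provably closed under unordered pairs even if one assumes that each proposition is equivalent to one in $\mathcal U_0$.

***Limits of the results.*** Our negative results use elimination into the universe above the one that contains the quotient. They say nothing about encodings with weaker elimination principles. Also, Theorem 4.5 gives only a necessary condition. Its converse holds when the shapes, their arities and the isomorphism can be constructed and verified in $\mathsf T$, and we do not characterise when that is possible. Theorem 5.4 has no such gap.

## 9 Conclusion and Future Work

The finite multisets used to specify sorting cannot be obtained from ordinary inductive types and univalence. They lie strictly above a hierarchy of tuple types, which is classified by finite simple groups, and strictly below general set quotients. We close with two questions.

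***Relative definability with truncation.*** In $\mathsf T^{\mathrm{tr}}$, does closure of a universe under unordered pairs imply closure under unordered triples? The models of Section 5 do not decide this, because their modal types are not closed under truncation.

***Beyond symmetry.*** By the proof of Theorem 5.7, a free algebra that is definable from finite multisets must preserve limits of sequences. An exact description of these algebras would extend Theorem 5.4 to equations such as idempotence and cancellation.

## A Proofs for Section 4

### A.1 Modal and separated types

*Proof of Lemma 4.1.* The operation $\psi\to(-)$ commutes with $\Pi$-types, $\Sigma$-types and, by function extensionality, identity types. So modal types are closed under these three formers. For $\Pi$-types the domain may be arbitrary.

The type $1$ is modal. Tameness covers $\mathbb N$ and W-types. Hence $0\simeq(0=_{\mathbb N}1)$ and $2\simeq\sum_{k:\mathbb N}(k^2=k)$ are modal. Sums are $\Sigma$-types over $2$.

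Let $\mathcal V$ be the type of modal types in a universe. The map $\mathcal V\to(\psi\to\mathcal V)$ has the inverse $X\mapsto\prod_{p:\psi}X(p)$. Indeed, for a constant family this product is equivalent to the original modal type. For any family and any $p:\psi$, it is equivalent to $X(p)$. Univalence turns both equivalences into identifications.

Modal types and propositions are separated, since their identity types are modal or contractible. The identity types of a $\Sigma$-type or $\Pi$-type are $\Sigma$-types or $\Pi$-types of identity types of its components. Those of a sum are empty or are identity types of a summand. An identity type of a separated type is modal, hence separated. Finally,
$$\bigl(\mathsf{sup}(a,f)=\mathsf{sup}(a',f')\bigr)\;\simeq\;\sum_{e:a=a'}\ \prod_{b:B(a)}\bigl(f(b)=f'(e_*b)\bigr).\tag{2}$$
So W-induction shows that $\mathsf W_{a:A}B(a)$ is separated when $A$ is. □

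### A.2 Tameness

*Proof of Lemma 4.2.* The type $\mathbb N$ is the constant functor. At a stage $c$ outside $\psi$, the value of $\psi\to\mathbb N$ is the limit of a constant diagram of sets over a connected category. Hence $\mathbb N$ is modal.

Let $W=\mathsf W_{a:A}B(a)$, and let $M$ be the corresponding type of possibly infinite trees. It is the limit of the iterates of $X\mapsto\sum_a(B(a)\to X)$ starting from $1$, and it is a fixed point of this operation [Ahrens et al. 2015]. This construction stays in the universe of $A$ and $B$. It also shows that $M$ is modal whenever $A$ is.

The equivalence (2) holds for $M$ as well as for $W$. By W-induction, the canonical map $W\to M$ is therefore an embedding. Write $\mathrm{wf}(m)$ for its fibre over $m$, so that $W\simeq\sum_{m:M}\mathrm{wf}(m)$. A tree satisfies $\mathrm{wf}$ exactly when all its children do. By W-induction, such a tree has no infinite descending sequence of children.

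It remains to show that $\psi\to\mathrm{wf}(m)$ implies $\mathrm{wf}(m)$. Suppose that, at a stage $c_0$, the first holds of $m_0$ and the second does not. Then $c_0\notin\psi$. There must be an arrow $c_0\to c_1$ and a child $m_1$ of $m_0$ at stage $c_1$ for which $\mathrm{wf}(m_1)$ does not hold. The implication $\psi\to\mathrm{wf}(m_1)$ still holds there.

Repeating this gives a chain $c_0\to c_1\to\cdots$ outside $\psi$. These stages lie in a finite poset, so from some index $k$ onwards the chain is constant, with value $c$. The trees $m_k,m_{k+1},\dots$ then form an infinite descending sequence at stage $c$. Since $\mathbb N$ is constant, this is also a sequence in the internal sense.

Choose an arrow from $c$ to a stage in $\psi$. At that stage $\mathrm{wf}(m_k)$ holds, and the descending sequence persists. This is a contradiction. □

### A.3 The restricted model

*Proof of Lemma 4.3.* Interpret a code in $\mathcal U_m$ as an element of $\mathcal V_m$, and decode it by first projection. Interpret the code for each type former as the corresponding code of $\mathcal E_C$, paired with a fixed proof that $P_m$ is closed under that former. For arguments from lower universes, use that $P_m$ implies $P_{m+1}$. Interpret the code of $\mathcal U_m$ as $\mathcal V_m$, paired with the proof of $P_{m+1}(\mathcal V_m)$. All other term formers keep their meaning.

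This interpretation commutes with substitution. The decoding equations hold by the computation rule for pairs, and the remaining computation rules are those of $\mathcal E_C$.

Since $P_m$ is a predicate, the projection $\mathcal V_m\to\mathcal U_m$ is an embedding. So
$$\bigl((X,p)=(Y,q)\bigr)\;\simeq\;(X=Y)\;\simeq\;(X\simeq Y),$$
and this composite sends reflexivity to the identity. Thus $\mathcal V_m$ is univalent.

Finally, suppose that a construction, or truncation, preserves each $P_m$. Interpret it by its version in $\mathcal E_C$, paired with the proof of preservation. Its universal property for targets in $\mathcal V_k$ is a special case of its universal property for targets in $\mathcal U_k$. □
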